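\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\Z{{\mathbb{Z}}}
\def\F{{\mathfrak{F}}}
\def\sF{{\mathcal{F}}}
\def\bfe{{\mathbf{e}}}
\def\one{{\mathbf{1}}}
\def\FSF{{\mathsf{FSF}}}
\def\WSF{{\mathsf{WSF}}}
\def\USF{{\mathsf{USF}}}
\def\LE{{\mathsf{LE}}}
\def\RW{{\mathrm{RW}}}

\begin{document}

\begin{center}
{\large\bf Counting the trees of the biased uniform spanning forest\\ by recurrence in one dimension less}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2mm

\begin{abstract}
Give each edge $e$ of $\Z^d$ the conductance $\lambda^{-|e|}$, where $0<\lambda<1$ and $|e|$ is the distance from $e$ to the origin. Shi, Sidoravicius, Song, Wang and Xiang proved that the associated uniform spanning forest has $2^d$ trees for $d=2,3$ and infinitely many for $d\ge4$, and that each tree has one end. We give a short proof of their theorem. When two drifted walks are observed at their first visits to the hyperplanes $x_1+\cdots+x_d=n$, their difference is a symmetric random walk in dimension $d-1$. Both sides of the transition follow from the recurrence or transience of this walk. The proof uses no local limit theorem, no Liouville property and no general theorem on intersections of Markov chains. The statement about ends follows from a first moment bound.
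\end{abstract}

\section{Introduction and main results}

Let $o$ be the origin of $\Z^d$ and $\bfe_1,\ldots,\bfe_d$ the standard basis. Write $|x|:=|x_1|+\cdots+|x_d|$ for a vertex $x$, and $|e|:=\min\{|x|,|y|\}$ for a nearest-neighbour edge $e=\{x,y\}$. Throughout, $\lambda\in(0,1)$ is fixed and $\Z^d$ carries the conductances
\[
c(e):=\lambda^{-|e|}.
\]
The random walk on this network is the \emph{biased random walk} $\RW_\lambda$. From $x$ it chooses a neighbour $y$ with probability proportional to $1$ if $|y|>|x|$, and to $\lambda$ if $|y|<|x|$.

By an \emph{orthant} we mean one of the $2^d$ sets on which all coordinates are nonzero and have prescribed signs. At every point of the positive orthant $Q:=\{1,2,\ldots\}^d$, the step of $\RW_\lambda$ has the law
\begin{equation}\label{e:mu}
\mu(\bfe_i)=\frac{1}{d(1+\lambda)},\qquad \mu(-\bfe_i)=\frac{\lambda}{d(1+\lambda)},\qquad 1\le i\le d.
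\end{equation}
A walk on $\Z^d$ with i.i.d.\ steps of law $\mu$ is called a \emph{drifted walk}. Thus a biased walk and a drifted walk started at the same point of $Q$ can be coupled to coincide until they leave $Q$.

On a finite connected network, choose a spanning tree with probability proportional to the product of its conductances. Along an exhaustion of an infinite network these laws converge weakly to the free spanning forest measure $\FSF$. If the exterior of each finite piece is first identified to one vertex, they converge to the wired spanning forest measure $\WSF$. When the two limits agree, we speak of the uniform spanning forest $\USF$; see \cite{BLPS} or \cite[Chapter 10]{LP}. For unit conductances on $\Z^d$, Pemantle \cite{Pem} found one tree when $d\le4$ and infinitely many when $d\ge5$. The purpose of this paper is to give a simple proof of the following counterpart, due to Shi, Sidoravicius, Song, Wang and Xiang \cite[Theorems 1.2 and 4.2]{SSSWX}.

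\begin{thm}\label{T:USF}
Let $\lambda\in(0,1)$.
\begin{enumerate}[(i)]
\item For $d\ge2$ we have $\FSF=\WSF$. Almost surely, this forest has exactly $2^d$ trees if $d\in\{2,3\}$, it has infinitely many trees if $d\ge4$, and each of its trees has one end.
\item For $d=1$, the free forest is the whole line. The wired forest is the line with one edge deleted, and this edge is $e$ with probability $\frac12(1-\lambda)\lambda^{|e|}$.
\end{enumerate}
\end{thm}

The proof in \cite{SSSWX} estimates the expected number of intersections of two drifted walks by a local limit theorem and a concentration inequality. A general criterion \cite[Theorem 10.24]{LP} turns this estimate into an almost sure statement, which is carried over to $\RW_\lambda$ by a Liouville property and a zero--one law. The trees are then counted by \cite[Theorem 9.4]{BLPS}, which depends on the theorem of Lyons, Peres and Schramm \cite{LPS} on intersections with a loop-erased path. The statement about ends comes from the spectral radius and the isoperimetric criterion of Lyons, Morris and Schramm \cite{LMS}. Martinez Dibene \cite{MD} later studied a related network with drift in one coordinate. He showed by Fourier analysis that its Green function is square summable exactly in dimensions four and higher, and deduced the number of trees.

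We avoid these tools by finding intersections at points that visibly survive loop-erasure. Define the \emph{height} of $x$ by $h(x):=x_1+\cdots+x_d$. For a path $\gamma=(\gamma_t)_{t\ge0}$, call $\gamma_t$ a \emph{regeneration point} if
\[
h(\gamma_s)<h(\gamma_t)\le h(\gamma_u)\qquad\text{for all } s<t\le u .
\]

\begin{thm}\label{T:int}
Let $Z$ and $W$ be independent drifted walks on $\Z^d$, started at $z$ and $w$.
\begin{enumerate}[(i)]
\item If $d\in\{2,3\}$, then almost surely $W$ visits infinitely many regeneration points of $Z$.
\item If $d\ge4$, then $I(z,w):=\sum_{s,t\ge0}\P(Z_s=W_t)$ is finite and tends to $0$ as $|z-w|\to\infty$.
\end{enumerate}
\end{thm}

This contains the intersection theorem \cite[Theorem 1.3]{SSSWX}. Both parts are derived from a single random walk in dimension $d-1$. Besides textbook facts such as the gambler's ruin formula and L\'evy's zero--one law, the paper quotes three results, each stated where it is used: the recurrence criterion for lattice walks, Wilson's algorithm, and the criterion for $\FSF=\WSF$.

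Several ideas are borrowed. The comparison with drifted walks inside an orthant, the proof that $\FSF=\WSF$ and the computation for $d=1$ come from \cite{SSSWX}. Regeneration points are a standard device for ballistic walks \cite{SZ}. Rassoul-Agha and Sepp\"al\"ainen \cite{RAS} bound intersections in a random environment by following the difference of two walks on common levels. The same loss of one dimension lies behind the tree--forest dichotomy for drainage networks \cite{GRS}. Independence of coordinates in continuous time and square summability of the Green function are both used in \cite{MD}. Our contribution is to combine these ideas into a direct proof of Theorem~\ref{T:USF}.

Section~\ref{s:escape} shows that $\RW_\lambda$ settles in an orthant. Section~\ref{s:int} proves Theorem~\ref{T:int} and applies it to biased walks. Theorem~\ref{T:USF} is proved in Section~\ref{s:usf}.

\section{Escape into an orthant}\label{s:escape}

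\begin{lem}\label{L:escape}
Let $X$ be $\RW_\lambda$ started at $x\in\Z^d$.
\begin{enumerate}[(i)]
\item Almost surely, $X$ stays in a single orthant from some time on. In particular, it is transient.
\item If $x$ lies in an orthant, then $X$ ever leaves it with probability at most $\sum_i\lambda^{|x_i|}$.
\item For every vertex $v$, the walk visits $v$ with probability at most $\lambda^{|x|-|v|}$.
\end{enumerate}
\end{lem}

\begin{proof}
Run the walk in continuous time, crossing each outward edge at rate $1$ and each inward edge at rate $\lambda$. This does not change the law of the sequence of visited vertices. The jump rates of a coordinate depend on that coordinate alone, so the $d$ coordinates are now independent. Away from $0$, the absolute value of a coordinate goes up at rate $1$ and down at rate $\lambda$. By gambler's ruin, starting from $a$ it reaches $b\in\{0,\ldots,a\}$ with probability $\lambda^{a-b}$.

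Taking $b=0$ gives (ii). It also shows that a coordinate which has just left $0$ returns with probability $\lambda<1$. So each coordinate eventually keeps a fixed nonzero sign, which is (i). For the walk to visit $v$, the absolute value of its $i$-th coordinate must visit $|v_i|$ for every $i$. These events are independent and have probabilities at most $\lambda^{|x_i|-|v_i|}$, which proves (iii).
\end{proof}

\section{Intersections of independent walks}\label{s:int}

In this section $d\ge2$. We use the following classical criterion \cite[Section 8, T1]{Spi}: \emph{an irreducible random walk on $\Z^k$ whose i.i.d.\ steps have mean zero and finite second moment is recurrent if $k\le2$ and transient if $k\ge3$.}

\subsection{Drifted walks: Proof of Theorem~\ref{T:int}}

The height $h(Z_t)$ moves by $+1$ with probability $\frac1{1+\lambda}$ and by $-1$ otherwise. Put $\rho:=\frac{2\sqrt\lambda}{1+\lambda}<1$. For the walk started at $o$, Markov's inequality gives
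\begin{equation}\label{e:rho}
\P_o\big(h(Z_t)\le0\big)\le \E_o\big[\lambda^{h(Z_t)/2}\big]=\rho^t .
\end{equation}
Let $L_n:=\{x\in\Z^d: h(x)=n\}$. For $n\ge n_0:=\max\{h(z),h(w)\}$, let $T_n$ and $T'_n$ be the first times at which $Z$ and $W$ visit $L_n$. They are almost surely finite. Define
\[
D_n:=Z_{T_n}-W_{T'_n}\in L_0,\qquad n\ge n_0 .
\]

\begin{lem}\label{L:D}
If $d\in\{2,3\}$, then almost surely $D_n=o$ for infinitely many $n$. If $d\ge4$, then $\sum_n\P(D_n=o)<\infty$.
\end{lem}

\begin{proof}
By the strong Markov property, $(D_n)$ is a random walk with steps distributed as $\xi-\xi'$, where $\xi$ and $\xi'$ are independent copies of the point at which a drifted walk from $o$ first visits $L_1$. By \eqref{e:rho}, that visit occurs after time $t$ with probability at most $\rho^t$. Hence $\E|\xi|^2<\infty$, and $\xi-\xi'$ is symmetric with finite second moment. It equals each $\bfe_i-\bfe_j$ with positive probability, so $(D_n)$ is irreducible on $L_0\cong\Z^{d-1}$. Apply the criterion with $k=d-1$.
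\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:int}]
\textbf{Case 1: $d\in\{2,3\}$.} For $n\ge n_0$, let
\[
A_n:=\{D_n=o\}\cap\{h(Z_t)\ge n\text{ for all }t\ge T_n\}.
\]
On $A_n$, the vertex $Z_{T_n}$ is a regeneration point of $Z$ of height $n$, and $W$ visits it. Let $\sF_n$ be generated by the whole of $W$ and by $Z$ stopped at $T_n$. These $\sigma$-fields increase to $\sigma(Z,W)$. By the strong Markov property and gambler's ruin,
\[
\P(A_n\mid\sF_n)=(1-\lambda)\one_{\{D_n=o\}} .
\]
Fix $m\ge n_0$ and put $B_m:=\bigcup_{n\ge m}A_n$. L\'evy's zero--one law \cite[Section 4.6]{Dur} and Lemma~\ref{L:D} give, almost surely,
\[
\one_{B_m}=\lim_{n\to\infty}\P(B_m\mid\sF_n)\ge\limsup_{n\to\infty}\P(A_n\mid\sF_n)=1-\lambda>0 .
\]
So $\P(B_m)=1$ for every $m$. That is, infinitely many $A_n$ occur almost surely.

\medskip
\textbf{Case 2: $d\ge4$.} Let $G(x):=\sum_{t\ge0}\P_o(Z_t=x)$. We first show that $G\in\ell^2(\Z^d)$, and for this we start both walks at $o$. By \eqref{e:rho},
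\[
g:=\sum_{x:\,h(x)\le0}G(x)\le\frac1{1-\rho} .
\]
Fix $n\ge1$ and put $q(y):=\P_o(Z_{T_n}=y)$. For $x\in L_n$, the strong Markov property at $T_n$ and the Cauchy--Schwarz inequality yield
\[
G(x)^2=\Big(\sum_{y\in L_n}q(y)\,G(x-y)\Big)^2\le g\sum_{y\in L_n}q(y)^2\,G(x-y).
\]
Summing over $x\in L_n$, we obtain
\[
\sum_{x\in L_n}G(x)^2\le g^2\sum_{y\in L_n}q(y)^2=g^2\,\P(D_n=o).
\]
The right side is summable in $n$ by Lemma~\ref{L:D}, and the points with $h(x)\le0$ contribute at most $g^2$. Hence $\|G\|_2<\infty$.

Now let $z$ and $w$ be arbitrary. Every vertex is at distance at least $|z-w|/2$ from one of them, so the Cauchy--Schwarz inequality gives
\[
I(z,w)=\sum_xG(x-z)\,G(x-w)\le2\|G\|_2\Big(\sum_{|x|\ge|z-w|/2}G(x)^2\Big)^{1/2}.
\]
This is finite and tends to $0$ as $|z-w|\to\infty$.
\end{proof}

\subsection{Biased walks}

For a path $\gamma$ that visits each vertex finitely often, $\LE(\gamma)$ denotes the path obtained by erasing its loops in the order in which they are formed. Every regeneration point $\gamma_t$ lies on $\LE(\gamma)$. Indeed, erasing it would require a return, after time $t$, to a vertex visited before time $t$, and all such vertices are too low.

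\begin{lem}\label{L:same}
Let $d\in\{2,3\}$, and let $X$ and $Y$ be independent $\RW_\lambda$'s with arbitrary starting points. Almost surely, if they eventually stay in the same orthant, then $Y$ visits $\LE(X)$.
\end{lem}

\begin{proof}
The network is invariant under sign changes of the coordinates, so it suffices to treat the orthant $Q$. By countable additivity, we may fix $m$ and work on the event that both walks stay in $Q$ from time $m$ on.

Condition on the two paths up to time $m$, with $X_m,Y_m\in Q$. Couple their continuations with independent drifted walks $Z$ and $W$, started at $X_m$ and $Y_m$, so that each continuation equals its drifted walk until it leaves $Q$. On our event, $X_{m+t}=Z_t$ and $Y_{m+t}=W_t$ for all $t\ge0$. By Theorem~\ref{T:int}(i), $Y$ then almost surely visits infinitely many regeneration points of $Z$. Their heights are distinct and at least $h(X_m)$, so one of them is higher than all of $X_0,\ldots,X_m$. That point is a regeneration point of $X$, and hence lies on $\LE(X)$.
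\end{proof}

\section{The spanning forest of the biased walk}\label{s:usf}

We quote two results of Benjamini, Lyons, Peres and Schramm.

\medskip
\noindent\emph{Equality of the two forests} \cite[Theorem 7.3]{BLPS}. On an infinite connected network, $\FSF=\WSF$ if and only if every harmonic function $f$ of finite energy $\sum_{e=\{x,y\}}c(e)(f(x)-f(y))^2$ is constant.

\medskip
\noindent\emph{Wilson's algorithm rooted at infinity} \cite[Section 5, Theorem 5.1]{BLPS}, extending \cite{Wil}. On a transient network, enumerate the vertices as $v_1,v_2,\ldots$ and start independent network walks $X^{(j)}$ at $v_j$. Let $\F_0$ be empty. Stop $X^{(j)}$ when it first visits $\F_{j-1}$, if it ever does, and add its loop-erasure to $\F_{j-1}$ to obtain $\F_j$. Then $\F:=\bigcup_j\F_j$ has law $\WSF$. Orient each edge in the direction in which its loop-erased path crosses it, so that each vertex has exactly one outgoing edge. The law of this oriented forest does not depend on the enumeration.

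\medskip
The algorithm applies to our network by Lemma~\ref{L:escape}(i). Each added path either attaches to one existing tree or begins a new tree, and it never joins two trees. Since any distinct vertices $v_1,\ldots,v_k$ may be placed first in the enumeration,
\begin{equation}\label{e:wilson}
\begin{split}
&\WSF(v_1,\ldots,v_k\text{ lie in $k$ different trees})\\
&\qquad=\P\big(X^{(j)}\text{ avoids }\LE(X^{(i)})\text{ for all }1\le i<j\le k\big).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:USF}]
In Steps 1--4 we assume $d\ge2$.

\medskip
\textbf{Step 1: $\FSF=\WSF$.} Let $f$ be harmonic with energy $C^2<\infty$, where $C\ge0$. Across an edge $e$, it changes by at most $C\lambda^{|e|/2}$. Since $d\ge2$, any two points of the boundary $\{\|x\|_\infty=n\}$ of the box $[-n,n]^d$ are joined within that boundary by a path of at most $(2n+1)^d$ edges, all with $|e|\ge n$. By the maximum principle, the oscillation of $f$ on the box is at most $C(2n+1)^d\lambda^{n/2}$. This tends to $0$, so $f$ is constant.

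\medskip
\textbf{Step 2: $2^d$ trees for $d\in\{2,3\}$.} By Lemma~\ref{L:escape}(i), among $2^d+1$ independent walks, almost surely some two eventually stay in the same orthant. Lemma~\ref{L:same} therefore shows that \eqref{e:wilson} vanishes when $k=2^d+1$. There are countably many choices of $v_1,\ldots,v_k$, so almost surely there are at most $2^d$ trees.

For the lower bound, start walks at the $2^d$ points $(\pm n,\ldots,\pm n)$. By Lemma~\ref{L:escape}(ii), with probability at least $1-2^dd\lambda^n$ none of them leaves its orthant, and then they are disjoint. By \eqref{e:wilson}, there are at least $2^d$ trees with at least this probability. Let $n\to\infty$.

\medskip
\textbf{Step 3: infinitely many trees for $d\ge4$.} Fix $k$ and take $v_j:=(jn,\ldots,jn)$ for $1\le j\le k$. Couple the walks $X^{(j)}$ with independent drifted walks until they leave $Q$. By \eqref{e:wilson} and Lemma~\ref{L:escape}(ii),
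\[
\WSF(\text{there are fewer than $k$ trees})\le kd\lambda^n+\sum_{1\le i<j\le k}I(v_i,v_j).
\]
By Theorem~\ref{T:int}(ii), the right side tends to $0$ as $n\to\infty$. Since $k$ is arbitrary, the claim follows.

\medskip
\textbf{Step 4: one end.} The \emph{past} of a vertex $v$ is the set of $x$ whose oriented path in $\F$ passes through $v$. Placing $x$ first in the enumeration shows that this path is distributed as the loop-erasure of $\RW_\lambda$ started at $x$. By Lemma~\ref{L:escape}(iii), the expected size of the past of $v$ is at most
\[
\sum_{x\in\Z^d}\lambda^{|x|-|v|}<\infty .
\]
So almost surely every past is finite.

Every tree of $\F$ is infinite. A tree with more than one end would contain a simple path $(u_i)_{i\in\Z}$, which we may index so that the edge $\{u_0,u_1\}$ points to $u_1$. As each vertex has only one outgoing edge, $u_{-1}$ points to $u_0$, then $u_{-2}$ points to $u_{-1}$, and so on. The past of $u_0$ would be infinite. This completes the proof of (i).

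\medskip
\textbf{Step 5: $d=1$.} An interval is its own only spanning tree, so the free forest is the whole line. Wiring the exterior of an interval produces a cycle. Its random spanning tree omits exactly one edge, chosen with probability proportional to $1/c(e)=\lambda^{|e|}$. Since $\sum_e\lambda^{|e|}=2/(1-\lambda)$, these probabilities converge to $\frac12(1-\lambda)\lambda^{|e|}$, and the limits sum to $1$. This proves (ii).
\end{proof}

\begin{remark}
The speed and spectral radius of $\RW_\lambda$, found in \cite[Theorem 1.1]{SSSWX}, were not needed above, but both can be recovered quickly. By Lemma~\ref{L:escape}(i) and the coupling in Lemma~\ref{L:same}, $|X_t|$ eventually evolves as the height of a drifted walk. The strong law of large numbers gives $|X_t|/t\to\frac{1-\lambda}{1+\lambda}$ almost surely.

At every vertex, an outward step has probability at least $\frac1{1+\lambda}$. Hence $\P_o(X_t=o)\le\E_o[\lambda^{|X_t|/2}]\le\rho^t$, and the spectral radius is at most $\rho$. Conversely, each closed path of length $t$ in $Q$ has probability $(\rho/(2d))^t$, and the adjacency matrix of $\{1,\ldots,N\}^d$ has largest eigenvalue $2d\cos\frac{\pi}{N+1}$. So the spectral radius is at least $\rho\cos\frac{\pi}{N+1}$ for every $N$, and therefore equals $\rho=\frac{2\sqrt\lambda}{1+\lambda}$.
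\end{remark}

\end{document}
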